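\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{step}{Step}
\theoremstyle{remark}
\newtheorem{oprob}[thm]{Open problem}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\sd}{\bigtriangleup}
\DeclareMathOperator{\Stab}{Stab}

\title[Locked triples and a Kneser--Pollard theorem]
{Locked triples and a Kneser--Pollard theorem for abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In additive combinatorics, the theorems of Kneser and Pollard are two basic
extensions of the Cauchy--Davenport inequality. The former holds in every
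abelian group. The latter counts popular sums, but it needs a group of prime
order. A common generalization in terms of the stabilizer of the set of popular
sums has been known only with a loss in the quadratic term. In this paper, we
prove one without loss, in every abelian group and with a sharp error term. We
also improve the constants $2$ of Grynkiewicz and $4/3$ of Grynkiewicz and Wang
to the best possible value $9/8$. To do so, we treat three subsets of a group as
if they were three pencils of lines, and we transfer the addition-deletion
method for free line arrangements to this setting.
\end{abstract}

\maketitle

\section{Introduction}

A basic question on sumsets is how much structure is forced when two sets have
few sums. Let $A$ and $B$ be finite subsets of an abelian group $G$, and let
$r_{A,B}(x)$ be the number of pairs $(a,b)\in A\times B$ with $a+b=x$. We put
$$
A+_tB=\{x\in G\mid r_{A,B}(x)\geq t\},\qquad
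N_t(A,B)=\sum_{x\in G}\min(r_{A,B}(x),t)=\sum_{i=1}^t|A+_iB|.
$$
For $1\leq t\leq\min(|A|,|B|)$, we consider \emph{Pollard's inequality}
\begin{equation}\label{pollard}
N_t(A,B)\geq t\,(|A|+|B|-t).
\end{equation}
Pollard \cite{P} proved that it holds in $\bZ/p\bZ$, $p$ prime, unless
$A+_tB$ is the whole group. For $t=1$ and arbitrary $G$, Kneser \cite{K}
described its failure by means of the stabilizer of $A+B$. The aim of this paper
is to describe the failure of \eqref{pollard} for all $t$ and all $G$. We write
$\Stab(S)=\{h\in G\mid S+h=S\}$, and we call $S$ \emph{$H$-periodic} if
$H\subset\Stab(S)$. Our main result is the following.

\begin{thm}\label{Main}
Let $A,B$ be finite subsets of an abelian group, let
$1\leq t\leq\min(|A|,|B|)$, and assume that \eqref{pollard} fails. Then
$A+_tB\neq\emptyset$. Set $H=\Stab(A+_tB)$ and write $t=s|H|+u$ with
$0\leq u<|H|$. There are finite $H$-periodic sets $A_*,B_*$ such that, with
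$$
d^+=|A\setminus A_*|+|B\setminus B_*|,\qquad
d^-=|A_*\setminus A|+|B_*\setminus B|,
$$
the following hold.
\begin{enumerate}
\item $d^+<u$ and $d^-<|H|-u$. In particular, $|H|$ does not divide $t$.
\item $N_t(A,B)\geq t\,(|A|+|B|-t)-(u-d^+)(|H|-u-d^-)$.
\item The function $r_{A_*,B_*}$ is at least $(s+1)|H|$ on $A+_tB$, and at most
$s|H|$ elsewhere. Moreover,
$$|A+_tB|=|A_*|+|B_*|-(2s+1)|H|,$$
and $N_k(A_*,B_*)=k(|A_*|+|B_*|-k)$ for $k=s|H|$ and $k=(s+1)|H|$.
\end{enumerate}
\end{thm}

For $t=1$, we get $A_*=A+H$, $B_*=B+H$ and $|A+B|=|A+H|+|B+H|-|H|$, which is
Kneser's theorem. For $G=\bZ/p\bZ$, (1) forces $H=G$, which is Pollard's
theorem. Our proof is elementary and uses neither of them.

Earlier work on this subject has been guided by the following problem
(see \cite{DI}, \cite{HS}, \cite{G}, \cite{GW}).

\begin{oprob}\label{KP}
Find a common generalization of the theorems of Kneser and Pollard. That is,
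show that $A+_tB$ is periodic as soon as \eqref{pollard} fails, and give the
sharp lower bound for $N_t(A,B)$ in terms of $\Stab(A+_tB)$.
\end{oprob}

Green and Ruzsa \cite{GR} proved \eqref{pollard} up to an error which depends on
the largest proper subgroup of $G$. Hamidoune and Serra \cite{HS} replaced this
subgroup by the largest coset contained in $A+B$. Dicks and Ivanov \cite{DI}
showed that, if \eqref{pollard} fails for $t=2$, then $A+_2B$ contains a coset
with at least three elements; their result includes non-abelian groups.
Grynkiewicz \cite{G} obtained a structure theorem involving $\Stab(A+_tB)$ for
all $t$, under the hypothesis $N_t(A,B)<t|A|+t|B|-2t^2+1$. The best result
known to us is due to Grynkiewicz and Wang \cite{GW}, who weakened this
hypothesis to
$$N_t(A,B)<t|A|+t|B|-\tfrac43t^2+\tfrac23t\qquad(t\geq2).$$
Theorem \ref{Main} reaches Pollard's term $-t^2$ and settles Problem \ref{KP}.
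In particular, it gives the following bound, which is attained for every finite
abelian group $H$ and every $t$.

\begin{cor}\label{bound}
Assume $A+_tB\neq\emptyset$. Let $H=\Stab(A+_tB)$, and let $u$ be the remainder
of $t$ modulo $|H|$. Then
$$N_t(A,B)\geq t\,(|A|+|B|-t)-u\,(|H|-u).$$
\end{cor}

The conclusion in \cite{G} and \cite{GW} corresponds to the case $s=0$ of
Theorem \ref{Main}. We can now say exactly when it is forced.

\begin{cor}\label{98}
Let $1\leq t\leq\min(|A|,|B|)$ and assume $N_t(A,B)<t|A|+t|B|-\frac98t^2$. Then
there are $A'\subset A$ and $B'\subset B$ such that
$$
|A\setminus A'|+|B\setminus B'|\leq t-1,\qquad A'+B'=A'+_tB'=A+_tB,
$$
and $N_t(A,B)\geq t\,(|A|+|B|-|\Stab(A+_tB)|)$. For every $t\geq3$, there is a
pair with $N_t(A,B)=t|A|+t|B|-\lfloor\frac98t^2\rfloor$ for which no such
$A',B'$ exist.
\end{cor}

Another consequence extends the theorem of Scherk and Kemperman \cite{Ke} on
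uniquely represented sums, which is the case $t=1$ for abelian groups.

\begin{cor}\label{Scherk}
If some element has exactly $t$ representations as $a+b$, then \eqref{pollard}
holds.
\end{cor}

Our method comes from the study of free line arrangements by Abe, Cuntz,
Kawanoue and Nozawa \cite{ACKN}. Their starting point is a theorem of Abe
\cite{A}, by which the number of intersection points on a line avoids the gap
between two roots of the characteristic polynomial. They use it to reduce their
problem, one line at a time, to the arrangements for which no deletion is
available, and then they determine these. We follow the same plan. A triple of
subsets of $G$ plays the role of three pencils of lines, and the discriminant of
the characteristic polynomial plays the role of freeness. We call a triple
locked if every addition and every deletion lowers its discriminant, and we show
that the locked triples with positive discriminant are periodic
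(Theorem \ref{triple}). Since a general abelian group does not come from a line
arrangement, the analogue of Abe's theorem has to be proved in the same
induction.

\begin{rem}
Several ingredients are borrowed from additive combinatorics. The identity
\eqref{dyson} for Dyson's transform is the basis of Pollard's proof, and Lemma
\ref{union} is Kneser's. Triples of sets are treated symmetrically by Boothby,
DeVos and Montejano \cite{BDM}. The two crossing pairs of cosets in \S\ref{local}
are suggested by DeVos's proof of Kneser's theorem \cite{D}. The error term
$u(|H|-u)$ is dictated by known examples, and as far as we recall a bound of
this shape is conjectured in \cite{GW}. For Corollary \ref{bound} we therefore
claim the proof, not the form of the statement.
\end{rem}

This paper is organized as follows. In \S\ref{prel}, we define triples and their
models, and we explain the relation to line arrangements. In \S\ref{det}, we
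determine the triples with positive discriminant. In \S\ref{popular}, we deduce
Theorem \ref{Main} and its corollaries. In \S\ref{sharp}, we give the examples
which show that the bounds are sharp.

\section{Preliminaries}\label{prel}

In this section, we collect the definitions and the elementary lemmas that we
need. Until the end of \S\ref{det}, $G$ is a finite abelian group.

\subsection{Basic facts on sumsets}
It is convenient to write $\nu_{A,B}(z)=r_{A,B}(-z)$, the number of
$(a,b)\in A\times B$ with $a+b+z=0$. Splitting $A$ and $B$ along $A\cap B$ and
using commutativity, we get
\begin{equation}\label{dyson}
\nu_{A,B}=\nu_{A\cup B,\,A\cap B}+\nu_{A\setminus B,\,B\setminus A}.
\end{equation}
We include a proof of the next lemma for the reader's convenience.

\begin{lem}[\cite{K}]\label{union}
If $C$ is the union of non-empty sets $C_1,\ldots,C_k\subset G$, then
$$|C|+|\Stab(C)|\geq\min_i\left(|C_i|+|\Stab(C_i)|\right).$$
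\end{lem}

\begin{proof}
By induction we may assume $k=2$, and also $C\neq C_1,C_2$. Set
$H_i=\Stab(C_i)$. Dividing by $H_1\cap H_2$, we may assume $H_1\cap H_2=0$. Set
$m_i=|H_i|$ and suppose that the assertion fails. Then
$1\leq|C\setminus C_i|\leq m_i-2$ for $i=1,2$.

Take a coset $\Gamma$ of $H_1+H_2$ which meets $C\setminus C_1$, and let
$\Gamma\cap C_i$ consist of $p_i$ cosets of $H_i$. Then
$$
|\Gamma\cap C\setminus C_1|=p_2(m_2-p_1),\qquad
|\Gamma\cap C\setminus C_2|=p_1(m_1-p_2).
$$
The first number lies in $[1,m_1-2]$, so $0<p_2<m_1$ and $p_1<m_2$. If $p_1>0$,
the product of the two numbers is at least $(m_1-1)(m_2-1)$, which is too large.
Hence $p_1=0$, and so $m_2\leq m_1-2$. By symmetry $m_1\leq m_2-2$, a
contradiction.
\end{proof}

\subsection{Triples and line arrangements}

\begin{defn}
A \emph{triple} in $G$ is $X=(A,B,C)$ with $A,B,C\subset G$. Let $T(X)$ be the
number of solutions of $a+b+c=0$ in $A\times B\times C$. The
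\emph{discriminant} of $X$ is
\begin{equation}\label{disc}
D(X)=4T(X)+(|A|+|B|-|C|)^2-4|A||B|.
\end{equation}
It is symmetric in $A,B,C$. We regard $X$ as a subset of the disjoint union of
three copies of $G$, so that $|X\sd X'|$ is a distance between triples. For $z$
in the third copy, we set
$$\sigma_X(z)=2\nu_{A,B}(z)-|A|-|B|+|C|,$$
and we define $\sigma_X$ on the other two copies symmetrically. We say that $X$
is \emph{locked} if $\sigma_X>0$ on $X$ and $\sigma_X<0$ outside $X$.
\end{defn}

\begin{rem}\label{lines}
Let $G\subset\bC^*$, and let $\cA$ be the triangular arrangement (see \cite{MV})
defined by
$$
xyz\prod_{\alpha\in A}(x-\alpha y)\prod_{\beta\in B}(y-\beta z)
\prod_{\gamma\in C}(z-\gamma x)=0 .
$$
It has $T(X)$ triple points off the coordinate triangle. Its characteristic
polynomial at $\lambda+1$ is
$$
\lambda\left\{\lambda^2-(|A|+|B|+|C|)\lambda+|A||B|+|B||C|+|C||A|-T(X)\right\},
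$$
and $D(X)$ is the discriminant of the quadratic factor. The line $z=\gamma x$
meets the other lines of $\cA$ in $n=2+|A|+|B|-\nu_{A,B}(\gamma)$ points. Abe's
theorem \cite[Theorem 1.1]{A} says that $n-2$ does not lie strictly between two
real roots of the quadratic factor. This is the inequality
$\sigma_X(\gamma)^2\geq D(X)$. We do not use this remark in the proofs.
\end{rem}

\begin{lem}[Addition-deletion]\label{ad}
Let $X=(A,B,C)$ be a triple.
\begin{enumerate}
\item If $W\subset G\setminus C$, then
$D(A,B,C\cup W)=D(X)+2\sum_{z\in W}\sigma_X(z)+|W|^2$.
\item Adding an element $z$ to $X$ changes $D$ by $1+2\sigma_X(z)$, and deleting
$z$ from $X$ changes it by $1-2\sigma_X(z)$. Hence $X$ is locked if and only if
every addition and every deletion lowers $D$.
\item $|\sigma_X(z)-\sigma_{X'}(z)|\leq|X\sd X'|$ for all $X'$ and $z$.
\item The triples $(A,B+e,C-e)$, $e\in G$, and $(G\setminus A,B,G\setminus C)$
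have discriminant $D(X)$.
\item If $A,B,C$ are $K$-periodic, then $D(X)=|K|^2D(X/K)$ and
$\sigma_X=|K|\,\sigma_{X/K}$.
\item If $X$ is locked, then $\Stab(A)=\Stab(B)=\Stab(C)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1), (2) and (5) follow at once from the definitions. For (3), note that one
addition or deletion changes each value of $\sigma$ by $\pm1$. For (4), use
$$D(X)=4T(X)+(|A|-|C|)^2+|B|^2-2|B|(|A|+|C|)$$
and $T(G\setminus A,B,G\setminus C)=T(X)+|B|(|G|-|A|-|C|)$. For (6), note that
$\nu_{A,B}$, and hence $C$, is invariant under $\Stab(A)$ and $\Stab(B)$, and use
symmetry.
\end{proof}

\begin{lem}\label{transform}
Let $X=(A,B,C)$, $X_1=(A\cup B,A\cap B,C)$ and
$R=\nu_{A\setminus B,\,B\setminus A}$. Then $\sigma_X=\sigma_{X_1}+2R$ on the
third copy of $G$, and
$$D(X)=D(X_1)-4\sum_{z\notin C}R(z).$$
\end{lem}

\begin{proof}
This follows from \eqref{dyson} and \eqref{disc}, since
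$|A||B|-|A\cup B||A\cap B|=\sum_{z\in G}R(z)$.
\end{proof}

\subsection{Properties of models}

\begin{defn}
Let $H$ be a subgroup of $G$. An \emph{$H$-model} is a locked triple $Y$ of
$H$-periodic sets with $D(Y)=|H|^2$. We say that $Y$ is \emph{a model of} $X$ if
$|X\sd Y|<|H|$.
\end{defn}

By Lemma \ref{ad} (5) and (6), $H$ is the full stabilizer of each of the three
sets of an $H$-model. By Lemma \ref{ad} (2), the symmetries in Lemma \ref{ad} (4)
preserve models.

\begin{lem}\label{near}
Let $Y$ be an $H$-model of $X$, and set $m=|H|$, $d=|X\sd Y|$.
\begin{enumerate}
\item $\sigma_X$ has the same sign as $\sigma_Y$, and $|\sigma_X|\geq m-d$,
everywhere.
\item If $X'\sd Y\subset X\sd Y$ and $\delta=|X\sd X'|$, then
$D(X')\geq D(X)+2(m-d)\delta+\delta^2$.
\item $D(X)\leq(m-d)^2$.
\item If $D(X)>0$ and $|X\sd X'|^2<D(X)$, then $Y$ is a model of $X'$.
\end{enumerate}
\end{lem}

\begin{proof}
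The values of $\sigma_Y$ are non-zero multiples of $m$, so (1) follows from Lemma
\ref{ad} (3). By (1) and Lemma \ref{ad} (2), changing one element of $X\sd Y$
raises $D$ by at least $2(m-d)+1$, and it lowers $d$ by one. Repeating this gives
(2). The case $X'=Y$ of (2) is (3). Finally, (4) follows from (3) and the
triangle inequality.
\end{proof}

\section{Determination of the triples with positive discriminant}\label{det}

In this section, we prove the following theorem.

\begin{thm}\label{triple}
Every triple $X$ with $D(X)>0$ in a finite abelian group has a model.
\end{thm}

By Lemma \ref{near}, the theorem for a group implies that
\begin{equation}\label{gap}
\sigma_X(z)^2\geq D(X)
\end{equation}
for every triple $X$ in this group and every $z$. This extends the inequality of
Remark \ref{lines}. The theorem also says that a locked triple with positive
discriminant is a model.

\subsection{A minimal counterexample}
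Suppose that Theorem \ref{triple} is false. Choose a counterexample $X=(A,B,C)$
in $G$ so that $|G|$ is minimal, then $D(X)$ is maximal, and then $|B|$ is
minimal. Set $g=\sqrt{D(X)}$.

\begin{lem}\label{minimal}
The following hold.
\begin{enumerate}
\item There is no triple $X'$ in $G$ with $D(X')>D(X)$ and $|X\sd X'|^2<D(X')$.
\item $X$ is locked, $g>1$, and $A,B,C$ have trivial stabilizers. None of them is
$\emptyset$ or $G$.
\item We may assume that $A\cap B\neq B$ and $|A\sd B|\leq|C|$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Such an $X'$ would have a model by the maximality of $D(X)$. Then $X$ would
have a model by Lemma \ref{near} (4).

(2) If $X$ is not locked, one addition or deletion gives a triple $X'$ with
$D(X')\geq D(X)+1\geq2$, contrary to (1). So $X$ is locked, and its three sets
have a common stabilizer $K$. Suppose $K\neq0$. Then $X/K$ has a model by the
minimality of $|G|$. Since $X/K$ is locked, it equals this model by Lemma
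\ref{near} (1). Then $X$ is itself a model, a contradiction. So $K=0$. If $g=1$,
then $X$ is a $0$-model, so $g>1$. In the trivial group every discriminant is $0$
or $1$. Hence $G\neq0$, and the last assertion follows from $K=0$.

(3) Suppose $B=\{b\}$. Since $X$ is locked and $C\neq\emptyset,G$, we get
$C=-A-b$, and then $D(X)=1$. Thus $|B|\geq2$. There is $e\in G$ such that $B+e$
meets $A$ without being contained in it, since otherwise $B-B\subset\Stab(A)$.
Replacing $X$ by $(A,B+e,C-e)$, we may assume that $B$ meets both $A$ and
$G\setminus A$. Now both $X$ and $(G\setminus A,B,G\setminus C)$ are minimal
counterexamples satisfying the first condition. Since
$|(G\setminus A)\sd B|=|G|-|A\sd B|$, one of them satisfies the second.
\end{proof}

\subsection{The model of the transformed triple}
We set
$$
U=A\cup B,\quad V=A\cap B,\quad X_1=(U,V,C),\quad
R=\nu_{A\setminus B,\,B\setminus A},\quad E=\sum_{z\notin C}R(z).
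$$
By Lemma \ref{transform}, $D(X_1)=g^2+4E\geq g^2$. Since $|V|<|B|$, the triple
$X_1$ has an $H$-model $Y=(U_*,V_*,C_*)$ for some subgroup $H$. Set $m=|H|$ and
$d=|X_1\sd Y|$. By Lemma \ref{near} (3), we have
\begin{equation}\label{md}
m-d\geq g>1.
\end{equation}

\begin{lem}\label{shape}
The following hold.
\begin{enumerate}
\item $V_*\subset U_*$, $C_*\subsetneq C$ and $H\neq G$.
\item $A\sd B\subset U_*\setminus V_*$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $V\subset U$, every element of $V_*\setminus U_*$ contributes at least
$1$ to $d$. As $d<m$, this periodic set is empty. On the third copy of $G$ we
have $\sigma_{X_1}\leq\sigma_X$. Since $X$ is locked, Lemma \ref{near} (1) gives
$C_*\subset C$. The inclusion is strict because $H\neq0$ and $\Stab(C)=0$.

Suppose $H=G$. Then $C_*=\emptyset$, so $m^2=D(Y)=(|U_*|-|V_*|)^2$ and
$Y=(G,\emptyset,\emptyset)$. By Lemma \ref{minimal} (3), we get
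$d=m-|A\sd B|+|C|\geq m$, a contradiction.

(2) Let $W$ be the complement of $U_*\setminus V_*$, and set
$$
A'=(A\setminus W)\cup V_*,\qquad B'=(B\setminus W)\cup V_*,\qquad X'=(A',B',C).
$$
The triple $X_1'=(A'\cup B',A'\cap B',C)$ is obtained from $X_1$ by making its
first two sets agree with those of $Y$ on $W$. Since $1_A+1_B=1_U+1_V$, the
distances $|X\sd X'|$ and $|X_1\sd X_1'|$ have a common value $\delta$. Also,
$A'\setminus B'\subset A\setminus B$ and $B'\setminus A'\subset B\setminus A$.
Hence Lemmas \ref{transform} and \ref{near} (2) give
$$D(X')\geq D(X_1')-4E\geq D(X)+2(m-d)\delta+\delta^2 .$$
By Lemma \ref{minimal} (1), we have $\delta=0$. So $A$ and $B$ agree on $W$.
\end{proof}

We call a coset $I$ of $H$ \emph{split} if $I\subset U_*\setminus V_*$. A split
coset is the disjoint union of the four sets
$$
A_I=I\cap(A\setminus B),\quad B_I=I\cap(B\setminus A),\quad
P_I=I\setminus U,\quad Q_I=I\cap V.
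$$
Note that $P_I$ and $Q_I$ are parts of the difference $X_1\sd Y$.

\subsection{Restriction to one coset}\label{coset}
We fix $x\in C\setminus C_*$ and set
$$\kappa=x+H,\qquad C_\kappa=C\cap\kappa,\qquad
\varepsilon=|C_\kappa|,\qquad L=m-\varepsilon.$$
The coset $\kappa$ is disjoint from $C_*$. So the value of $\sigma_Y$ on $\kappa$
(in the third copy of $G$) is $-m-\omega$ with $\omega\in\{0,m,2m,\ldots\}$.

For a coset $I$, put $I^\vee=-\kappa-I$. Let $\cS$ be the set of cosets $I$ such
that both $I$ and $I^\vee$ are split. It is partitioned into \emph{orbits}
$o=\{I,I^\vee\}$, each with one or two elements. For an orbit $o$ and
$z\in\kappa$, we define
\begin{gather*}
R_o(z)=\sum_{I\in o}\nu_{A_I,B_{I^\vee}}(z),\qquad
S_o(z)=\sum_{I\in o}\nu_{P_I,Q_{I^\vee}}(z),\qquad
\tau_o(z)=R_o(z)-S_o(z),\\
q_o=\sum_{I\in o}(|P_I|+|Q_I|),\qquad
F_o=\sum_{z\in\kappa\setminus C}R_o(z)+\sum_{z\in C_\kappa}S_o(z).
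\end{gather*}
Then $F_o\geq0$ and $0\leq2S_o(z)\leq q_o$. By Lemma \ref{shape} (2), we have
$R=\sum_oR_o$ on $\kappa$. Finally, we set
$$q=\sum_oq_o,\qquad M=L-q,\qquad\delta=d-q-\varepsilon.$$

\begin{lem}\label{global}
We have $\delta\geq|C\setminus(C_*\cup\kappa)|$, $M>0$ and
\begin{gather}
M^2-4\sum_oF_o\geq(g+\delta)^2+2\varepsilon\omega,\label{G1}\\
\Big|\,\sigma_X(z)-\Big(2\sum_o\tau_o(z)-M-\omega\Big)\Big|\leq\delta
\qquad(z\in\kappa).\label{G2}
\end{gather}
\end{lem}

\begin{proof}
Set $P=\bigcup_{I\in\cS}P_I$, $Q=\bigcup_{I\in\cS}Q_I$, $S=\sum_oS_o$ and
$$
Y'=(U_*\setminus P,\,V_*\cup Q,\,C_*),\qquad
X_2=(U_*\setminus P,\,V_*\cup Q,\,C_*\cup C_\kappa).
$$
Then $X_2\sd Y\subset X_1\sd Y$ and $|X_1\sd X_2|=\delta$. This gives the first
inequality. The second holds since $M=m-d+\delta$.

Let $z\in\kappa$. For $I\in\cS$, the coset $I^\vee$ lies in $U_*$ and misses
$V_*$. Hence $\nu_{P,V_*}(z)=0$ and $\nu_{U_*,Q}(z)=|Q|$, while
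$\nu_{P,Q}(z)=S(z)$. It follows that
$$
\sigma_{Y'}(z)=-(m-q)-\omega-2S(z),\qquad \sigma_{X_2}(z)=-M-\omega-2S(z).
$$
Now \eqref{G2} follows from $\sigma_X=\sigma_{X_1}+2R$ and Lemma \ref{ad} (3).

By Lemma \ref{near} (3), we have $D(Y')\leq(m-q)^2$. So Lemma \ref{ad} (1) gives
$$D(X_2)\leq M^2-2\varepsilon\omega-4\sum_{z\in C_\kappa}S(z).$$
On the other hand, Lemma \ref{near} (2) and \eqref{md} give
$$
D(X_2)\geq D(X_1)+2g\delta+\delta^2=(g+\delta)^2+4E
\geq(g+\delta)^2+4\sum_{z\in\kappa\setminus C}R(z).
$$
Combining the two estimates, we obtain \eqref{G1}.
\end{proof}

\subsection{Triples in the subgroup $H$}\label{local}
For an orbit $o$, we set
$$M_o=L-q_o,\qquad D_o=M_o^2-4F_o.$$
Since $M_o\geq M>0$, \eqref{G1} implies
\begin{equation}\label{Do}
D_o\geq(g+\delta)^2+2\varepsilon\omega>0 .
\end{equation}
Three subsets of $I$, $I^\vee$ and $\kappa$ become a triple in $H$ after
translations with sum zero. This does not change the formulas for $D$ and
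$\sigma$, so we regard them as a triple in $H$. Since $H\neq G$, both Theorem
\ref{triple} and \eqref{gap} hold for such triples.

\begin{lem}\label{loc}
For every orbit $o$, there is a triple $Z_o$ in $H$ with third set $C_\kappa$ and
$D(Z_o)\geq D_o$ which has the following property. For every $z\in\kappa$, the
number $2\tau_o(z)-M_o$ has the same sign as $\sigma_{Z_o}(z)$, and its absolute
value is at least $\sqrt{D_o}$.
\end{lem}

\begin{proof}
Suppose first that $o=\{I\}$. We take $Z_o=(A\cap I,B\cap I,C_\kappa)$. The
triple $(I\setminus P_I,Q_I,\emptyset)$ has discriminant $(m-q_o)^2$, and its
function $\sigma$ equals $-(m-q_o)-2S_o$ on $\kappa$. We add $C_\kappa$ by Lemma
\ref{ad} (1), and then we apply Lemma \ref{transform} to $Z_o$. This gives
$D(Z_o)=D_o$ and $\sigma_{Z_o}=2\tau_o-M_o$ on $\kappa$. So the assertion follows
from \eqref{gap}.

Suppose next that $o=\{I,J\}$ with $I\neq J$. We set
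$$
Z_1=(A_I,B_J,C_\kappa),\qquad Z_2=(A_J,B_I,C_\kappa),
$$
$\ell_1=|A_I|+|B_J|-\varepsilon$ and $\ell_2=|A_J|+|B_I|-\varepsilon$. Then
$\ell_1+\ell_2=L+M_o\geq2M_o$. Let $\rho_1=\nu_{A_I,B_J}$,
$\rho_2=\nu_{A_J,B_I}$ and $E_i=\sum_{z\in\kappa\setminus C}\rho_i(z)$. We have
$D(Z_i)=\ell_i^2-4E_i$ and $E_1+E_2\leq F_o$. Therefore
$$D(Z_1)+D(Z_2)\geq2M_o^2-4F_o\geq2D_o.$$
We let $Z_o$ be one of $Z_1,Z_2$ with the larger discriminant.

Fix $z\in\kappa$. From now on we write $\rho_i$ and $R_o=\rho_1+\rho_2$ for the
values at $z$, and we put $n_i=\ell_i-\rho_i$. Then $\sigma_{Z_i}(z)=\rho_i-n_i$,
and \eqref{gap} says that $E_i\geq\rho_in_i$. With $n_i^+=\max(n_i,0)$, we get
\begin{equation}\label{Fo}
\rho_1n_1^++\rho_2n_2^+\leq F_o<M_o^2/4 .
\end{equation}
Consider the $m$ pairs $(y,y')\in I\times J$ with $y+y'+z=0$. Exactly
$n_1+\varepsilon$ of them have $y\in A_I$ or $y'\in B_J$, and $\rho_2$ others lie
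in $B_I\times A_J$. Each remaining pair has $y\in P_I\cup Q_I$ or
$y'\in P_J\cup Q_J$, so at most $q_o$ pairs remain. By this count and symmetry,
\begin{equation}\label{ni}
M_o-\rho_2\leq n_1\leq L-\rho_2,\qquad M_o-\rho_1\leq n_2\leq L-\rho_1 .
\end{equation}
In particular, $R_o-L\leq\sigma_{Z_i}(z)\leq R_o-M_o$ for $i=1,2$.

Assume $R_o>L$. Then $\sigma_{Z_o}(z)>0$, and
$$2\tau_o(z)-M_o>2L-q_o-M_o=L\geq M_o\geq\sqrt{D_o}.$$

Assume $R_o\leq L$. Then $n_1+n_2=L+M_o-R_o\geq M_o$. By symmetry we may assume
$\rho_1\geq\rho_2$. By \eqref{Fo}, we have
$$F_o\geq\rho_2M_o+(\rho_1-\rho_2)n_1^+.$$
Hence $\rho_2<M_o/4$, and $n_1\geq M_o/2$ by \eqref{ni}. It follows that
$F_o\geq R_oM_o/2$, and so $R_o<M_o/2$. Thus $\sigma_{Z_o}(z)<0$. Using
\eqref{Fo} and \eqref{ni} once more, we get
$$F_o\geq\rho_1(M_o-\rho_2)+\rho_2(M_o-\rho_1)\geq R_o(M_o-R_o),$$
that is, $(M_o-2R_o)^2\geq D_o$. Therefore
$2\tau_o(z)-M_o\leq2R_o-M_o\leq-\sqrt{D_o}$.
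\end{proof}

\subsection{Absence of a counterexample}
We now complete the proof of Theorem \ref{triple}. We keep the element $x$ fixed
in \S\ref{coset}.

\begin{step}
We show that $\sigma_{Z_o}(x)>0$ for some orbit $o$.
\end{step}

Suppose not, and put $t_o=\max(\tau_o(x),0)$ and $\tau=\sum_ot_o$. By Lemma
\ref{loc}, we have $2\tau_o(x)\leq M_o-\sqrt{D_o}$ for every $o$. Hence
$$t_o<M_o/2,\qquad F_o\geq t_o(M_o-t_o).$$
In particular $F_o\geq t_oM/2$, so \eqref{G1} gives $\tau<M/2$. We also get
$\sum_oF_o\geq\tau(M-\tau)$. By \eqref{G1} again,
$$(M-2\tau)^2\geq M^2-4\sum_oF_o\geq(g+\delta)^2 .$$
Thus $2\tau-M\leq-g-\delta$, and \eqref{G2} gives $\sigma_X(x)\leq-g$. This is
impossible, since $X$ is locked and $x\in C$.

\medskip

We fix such an orbit $o$. The triple $Z_o$ has a $K$-model for some subgroup
$K\subset H$. By Lemma \ref{near}, the third set of this model is the
$K$-periodic set
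$$C^\circ=\{z\in\kappa\mid\sigma_{Z_o}(z)>0\}.$$
It contains $x$, and
\begin{equation}\label{circ}
|C^\circ\sd C_\kappa|\leq|K|-\sqrt{D_o}.
\end{equation}

\begin{step}
We show that $C^\circ\subset C$.
\end{step}

Since $|C^\circ|\geq|K|$, \eqref{circ} gives $\varepsilon\geq\sqrt{D_o}$. By
\eqref{Do}, we get $\varepsilon^2>2\varepsilon\omega$. Hence $\omega<m$, that is,
$\omega=0$. Let $z\in C^\circ$. Lemma \ref{loc} gives
$2\tau_o(z)\geq M_o+\sqrt{D_o}$. Every other orbit $o'$ satisfies
$2\tau_{o'}(z)\geq-2S_{o'}(z)\geq-q_{o'}$. Since $M_o-M=q-q_o$, we obtain
$$2\sum_{\text{all }o'}\tau_{o'}(z)-M\geq\sqrt{D_o}\geq g+\delta.$$
By \eqref{G2}, we have $\sigma_X(z)\geq g>0$, and so $z\in C$.

\begin{step}
We show that $\Stab(C)\neq0$.
\end{step}

The set $C_x=C_*\cup C^\circ$ is $K$-periodic, and $x\in C_x\subset C$. By Lemma
\ref{global}, \eqref{Do} and \eqref{circ},
$$|C\setminus C_x|\leq\delta+|K|-\sqrt{D_o}\leq|K|-g .$$
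Thus $|C_x|+|\Stab(C_x)|\geq|C|+g$. We have constructed such a set for every $x$
in the non-empty set $C\setminus C_*$, and each of them contains $C_*$. So their
union is $C$, and Lemma \ref{union} gives $|\Stab(C)|\geq g>1$.

\medskip

This contradicts Lemma \ref{minimal} (2), and Theorem \ref{triple} is proved.
\qed

\section{Popular sums}\label{popular}

In this section, we prove Theorem \ref{Main} and its corollaries. We put
$$\Delta=t\,(|A|+|B|-t)-N_t(A,B),\qquad S=A+_tB.$$
If $S=\emptyset$, then $N_t(A,B)=|A||B|$ and $\Delta=-(|A|-t)(|B|-t)\leq0$. Hence
$\Delta>0$ implies $S\neq\emptyset$.

\subsection{Finite groups}
Assume that $G$ is finite and $\Delta>0$. Set $X=(A,B,-S)$ and
$\theta=|A|+|B|-|S|-2t$. Since $r_{A,B}\geq t$ on $S$ and $r_{A,B}\leq t$ outside
$S$, we have $N_t(A,B)=|A||B|-T(X)+t|S|$. So \eqref{disc} gives
\begin{equation}\label{DDelta}
D(X)=4\Delta+\theta^2>0 .
\end{equation}
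By Theorem \ref{triple}, $X$ has an $H$-model $Y=(A_*,B_*,C_*)$ for some subgroup
$H$. Set $m=|H|$. On the third copy of $G$, we have
$$\sigma_X(-y)=2(r_{A,B}(y)-t)-\theta,\qquad|\sigma_X|\geq\sqrt{D(X)}>|\theta|.$$
Thus $\sigma_X(-y)$ has the sign of $r_{A,B}(y)-t$. By Lemma \ref{near} (1), we
get $C_*=-S$. It follows that $H=\Stab(S)$ and that $d=|X\sd Y|$ equals
$d^++d^-$.

Since $D(Y/H)=1$ is odd, \eqref{disc} shows that
$$|A_*|+|B_*|-|S|=(2s+1)m$$
for some integer $s$. Put $u=t-sm$. Then $\theta=m-2u+d^+-d^-$, and so
$$m-d-\theta=2(u-d^+),\qquad m-d+\theta=2(m-u-d^-).$$
By Lemma \ref{near} (3), we have $0<4\Delta\leq(m-d)^2-\theta^2$ with $m-d>0$.
Hence both numbers above are positive, and $\Delta\leq(u-d^+)(m-u-d^-)$. In
particular $0<u<m$, so $s$ and $u$ are the integers in the statement. This proves
(1) and (2).

The values of $r_{A_*,B_*}$ are multiples of $m$, and
$\sigma_Y(-y)=2r_{A_*,B_*}(y)-(2s+1)m$. As $Y$ is locked, this gives the bounds
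on $r_{A_*,B_*}$ in (3). By these bounds, the computation of \eqref{DDelta}
applies to $Y$ with $t$ replaced by $k=sm$ or $k=(s+1)m$. In both cases
$\theta^2=m^2=D(Y)$. Therefore $N_k(A_*,B_*)=k(|A_*|+|B_*|-k)$, which completes
the proof of (3).

\subsection{Infinite groups}
The stabilizer of $S$ is finite and lies in $S-S$. So we may replace $G$ by the
subgroup generated by $A\cup B$, and write $G=\bZ^n\times F$ with $F$ finite.
Choose a prime $p>|A||B|$ such that the projection
$\pi\colon G\to(\bZ/p\bZ)^n\times F$ is injective on $A+B+F$. Then $\pi$ is also
injective on $A+F$ and on $B+F$. It preserves the numbers of representations for
any pair of subsets of these two sets.

The stabilizer $H$ of $\pi(S)$ has at most $|S|<p$ elements, so $H\subset F$. By
injectivity, $H=\Stab(S)$. Apply the finite case to $\pi(A)$ and $\pi(B)$. Since
$d^-<|H|$, the two periodic sets that we obtain lie in $\pi(A+H)$ and $\pi(B+H)$.
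Their preimages in $A+F$ and $B+F$ satisfy (1), (2) and (3). Theorem \ref{Main}
is now proved.
\qed

\subsection{Proofs of the corollaries}
Corollary \ref{bound} is trivial when $\Delta\leq0$, and it follows from Theorem
\ref{Main} (2) otherwise.

\begin{proof}[Proof of Corollary \ref{Scherk}]
Suppose $\Delta>0$. Adding or deleting one element of $A$ or $B$ changes a value
of $r_{A,B}$ by at most $1$. By Theorem \ref{Main}, we have
$r_{A,B}\geq(s+1)|H|-d^->t$ on $S$, and $r_{A,B}\leq s|H|+d^+<t$ outside $S$. So
$t$ is not a value of $r_{A,B}$.
\end{proof}

\begin{proof}[Proof of the first part of Corollary \ref{98}]
The hypothesis says that $\Delta>t^2/8$. If $s\geq1$, then $|H|\leq t-u$ and
$\Delta\leq u(t-2u)\leq t^2/8$. Hence $s=0$ and $u=t$, so Theorem \ref{Main} (2)
gives $N_t(A,B)\geq t\,(|A|+|B|-|H|)$. Set $A'=A\cap A_*$ and $B'=B\cap B_*$. Then
$|A\setminus A'|+|B\setminus B'|=d^+\leq t-1$. By Theorem \ref{Main} (3), the
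function $r_{A',B'}$ vanishes outside $S$, and it is at least $|H|-d^->t$ on $S$.
\end{proof}

\section{Extremal examples}\label{sharp}

In this section, we verify that our bounds cannot be improved. Let $H$ be a
finite abelian group of order $m$, and let $G=H\times\bZ$. For $n\geq1$, set
$$A=B=H\times\{0,1,\ldots,n-1\}.$$

\subsection{The error term}
Let $t=sm+u$ with $0\leq u<m$, and take $n>s$. On the cosets of $H$ in $A+B$, the
function $r_{A,B}$ takes the values $m,2m,\ldots,nm,\ldots,2m,m$. Hence
$\Stab(A+_tB)=H$, and
\begin{align*}
N_t(A,B)&=m\left\{s(s+1)m+(2n-1-2s)t\right\}\\
&=t\,(|A|+|B|-t)-u(m-u).
\end{align*}
So equality holds in Corollary \ref{bound}.

\subsection{The constant $9/8$}
Let $t\geq3$, and let $u\geq1$ be an integer nearest to $t/4$. Take $m=t-u$ and
$n=2$. Then $u<m$ and $s=1$, and
$$
u(m-u)=\frac{t^2}{8}-2\left(u-\frac t4\right)^2=\left\lfloor\frac{t^2}8\right\rfloor .
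$$
Hence $N_t(A,B)=t|A|+t|B|-\lfloor\frac98t^2\rfloor$. We also have
$A+_tB=H\times\{1\}$. If $A'+B'=A+_tB$, then each of $A'$ and $B'$ lies in one
coset of $H$, and so
$$|A\setminus A'|+|B\setminus B'|\geq2m>t.$$
This proves the second part of Corollary \ref{98}.

\end{document}
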